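\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cA}{\bs{\mathcal{A}}}
\newcommand{\cC}{\bs{\mathcal{C}}}
\newcommand{\cH}{\bs{\mathcal{H}}}
\newcommand{\cP}{\bs{\mathcal{P}}}
\newcommand{\cR}{\bs{\mathcal{R}}}
\newcommand{\cT}{\bs{\mathcal{T}}}
\newcommand{\cV}{\bs{\mathcal{V}}}
\newcommand{\cX}{\bs{\mathcal{X}}}
\newcommand{\cY}{\bs{\mathcal{Y}}}
\newcommand{\cZ}{\bs{\mathcal{Z}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Asynchronous CDMA Systems with Random Spreading:
A Short Proof of the Recursion for Universal Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multistage detectors for large asynchronous code-division multiple-access
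(CDMA) systems are designed from the diagonal elements of the powers of an
infinite correlation matrix. Cottatellucci, M\"uller, and Debbah showed that
these elements converge almost surely and gave a recursion for the limits.
A short and self-contained proof of their theorem is presented. It covers
arbitrary delays, bandlimited chip pulses, and any oversampling factor.

One Gaussian integration by parts gives an identity that is exact at every
system size. When the identity is applied to plane waves, its trace and its
sum over the transmitted symbols yield the two halves of the recursion. No
reduction to a symbol-synchronous system, no combinatorics, and no limit
theorem for random matrices is needed. The convergence obtained is uniform
over the users.

\vspace{4mm}
\emph{Index Terms} - Asynchronous code-division multiple-access (CDMA),
Gaussian integration by parts, multistage detector, random matrix theory,
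random spreading sequences, universal weights.
\end{abstract}

\section{Introduction}

In \cite{partII}, Cottatellucci, M\"uller, and Debbah designed low-complexity
multiuser detectors for CDMA systems whose users are aligned neither in symbols
nor in chips. Their design rests on \cite[Theorem 1]{partII}. This theorem
states that each diagonal element of a power of the correlation matrix has a
deterministic large-system limit, which depends on the user only through its
received power and its delay within a chip. A recursion determines the limits.
The subject of the present work is the proof of this theorem.

Synchronous systems were treated earlier in \cite{cm05}, and systems that are
asynchronous in symbols only in \cite{kiran,allerton}. For asynchronous systems
with pulses free of interchip interference, the eigenvalue moments were computed
in \cite{hwang} by means of non-crossing partitions. Finite matrices whose
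columns have different covariances were studied in \cite{hoydis} through the
Stieltjes transform. The diagonal elements are obtained there by the method of
\cite{cm05}, under the assumption that the covariances belong to a set of fixed
size. We know of no proof of the full theorem other than the original one.

The original proof deals with two difficulties. The first is that the symbols
of different users occupy staggered time intervals, so that no single discrete
Fourier transform diagonalizes their covariances. For this reason
\cite{partII} passes to a symbol-synchronous system, by an appeal to results of
\cite{partI} on eigenvalue distributions. The second is that the recursion
couples users and frequencies. This is handled by two interlocking inductions
on almost sure convergence, one deleting a column and the other a block row of
the channel matrix. They carry tail estimates from step to step, and they use a
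lemma on quadratic forms from \cite{partI}, non-crossing partitions, and the
moments of Wishart matrices.

We replace these arguments by two observations:
\begin{enumerate}[(A)]
\item The expectations satisfy a single exact identity that contains both halves
of the recursion. The only random factor that has to be taken out of an
expectation is a diagonal element, which is the very quantity whose
concentration the theorem asserts. Hence one concentration bound suffices, and
the induction concerns deterministic quantities only.
\item A plane wave is an approximate eigenvector of a large circulant matrix,
wherever that matrix is placed on the time axis. Hence the staggered intervals
need not be aligned, and we can work directly with the infinite matrix.
\end{enumerate}

The tools are classical, and our contribution is the way they are combined.
Integration by parts together with a variance bound is the method of Pastur and
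coauthors \cite{pastur}. It was applied to resolvents of channel matrices in
\cite{hachem} and, for general covariances, in \cite{zhuang}. For its use on
matrix powers see, e.g., \cite{tropp}. Our identity is an averaged counterpart
of the expansions in \cite{cm05,partII}. The concentration bound is proven by
the rotation argument of Maurey and Pisier \cite{pisier} and the usual net
argument \cite[Chapter 4]{vershynin}. Observation (B) is a form of the familiar
equivalence of Toeplitz and circulant matrices \cite{gray}, proven with
Fej\'er's kernel. All these arguments are written out below.

Sections \ref{sec:notation} and \ref{sec:model} fix the notation and the system
model. Section \ref{sec:weights} states the theorem and comments on it, and
Section \ref{sec:conclusions} concludes. The complete proof is in Appendix
\ref{app:proof}.

\section{Notation and Some Useful Definitions}\label{sec:notation}

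Infinite matrices are written in boldface calligraphic letters. The symbols
$\|\cdot\|$ and $\|\cdot\|_F$ stand for the spectral (or Euclidean) norm and the
Frobenius norm, and $\otimes$ for the Kronecker product. Functions of the
normalized frequency $\Omega$ are $2\pi$-periodic. For a positive integer $N$ we
set
\[
\bs e(\Omega)=\frac{1}{\sqrt N}
\left(1,\mathrm{e}^{-j\Omega},\ldots,\mathrm{e}^{-j(N-1)\Omega}\right)^T,
\qquad \Omega_n=\frac{2\pi n}{N},\qquad \bs e_n=\bs e(\Omega_n).
\]
The vectors $\bs e_0,\ldots,\bs e_{N-1}$ are an orthonormal basis of
$\mathbb C^N$.

\begin{definition}
The $r$-block-wise circulant matrix of order $N$ associated with a function
$\bs c(\Omega)\in\mathbb C^r$ is the $rN\times N$ matrix
\[
\mathfrak F\{\bs c\}=\sum_{n=0}^{N-1}\bs e_n\bs e_n^H\otimes\bs c(\Omega_n).
\]
\end{definition}

Thus the discrete Fourier transform turns $\mathfrak F\{\bs c\}$ into a block
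diagonal matrix with blocks $\bs c(\Omega_n)$. This is the normalization used in
\cite[Appendix I]{partII}.

\section{System Model}\label{sec:model}

We use the model of \cite{partII}. There are $K$ users, the spreading factor is
$N$, and $r$ samples are taken in each chip interval $T_c$. The symbol interval
is $T_s=NT_c$. User $k$ has amplitude $a_k\in\mathbb C$ and delay
\[
\tau_k=\overline\tau_kT_c+\widetilde\tau_k\in[0,T_s),\qquad
\overline\tau_k\in\{0,\ldots,N-1\},\quad \widetilde\tau_k\in[0,T_c).
\]
We abbreviate $x_k=(|a_k|^2,\widetilde\tau_k)$. The filtered chip pulse has a
bounded Fourier transform $\Phi(\omega)$ with bounded support. Let
\begin{align}
\phi(\Omega,\tau)&=\frac1{T_c}\sum_{\nu\in\mathbb Z}
\mathrm{e}^{j\frac{\tau}{T_c}(\Omega+2\pi\nu)}\,
\Phi^*\!\left(\frac{\Omega+2\pi\nu}{T_c}\right),\label{eq:phi}\\
\bs\Delta(\Omega,\tau)&=\left(\phi(\Omega,\tau),
\phi\!\left(\Omega,\tau-\tfrac{T_c}{r}\right),\ldots,
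\phi\!\left(\Omega,\tau-\tfrac{(r-1)T_c}{r}\right)\right)^T.\label{eq:Delta}
\end{align}

A circulant matrix evaluates $\Phi$ at isolated frequencies, whereas a Fourier
transform is determined only almost everywhere. The samples must therefore be
given a meaning.\footnote{Let $r=T_c=1$, and let $\Phi$ be the indicator function
of the points of $[-\pi,\pi]$ that are not rational multiples of $\pi$. Then all
point samples vanish, although the pulse is a sinc pulse and the recursion below
gives $R_1(\lambda,\tau)=\lambda$. Some convention is thus unavoidable. In
\cite{partII} it is implicit in the passage from Riemann sums to integrals.}
We build the circulant matrices from a function $\Phi_N$ and admit either of two
conventions:
\begin{enumerate}[(S1)]
\item \emph{Point samples:} $\Phi_N=\Phi$, and $\Phi$ is continuous almost
everywhere, i.e., Riemann integrable.
\item \emph{Local means:} $\Phi_N(\omega)$ is the mean of $\Phi$ over
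$[\omega-\pi/T_s,\omega+\pi/T_s]$, and $\Phi$ is merely measurable.
\end{enumerate}
We write $\bs\Delta_N$ for (\ref{eq:Delta}) computed from $\Phi_N$. Under (S1),
which is the setting of \cite{partII}, $\bs\Delta_N=\bs\Delta$.

The rows of the channel matrix $\cH$ come in groups of $r$, one group for each
chip $t\in\mathbb Z$. A set of $N$ consecutive chips is called a \emph{window}.
The columns $\bs h_i$ of $\cH$ are indexed by the pairs $i=(k,m)$ of a user $k$
and a symbol time $m\in\mathbb Z$. The column $\bs h_i$ vanishes outside the
window
\[
W_i=\{mN+\overline\tau_k,\ldots,mN+\overline\tau_k+N-1\},
\]
and on this window it equals
\begin{equation}\label{eq:column}
a_k\,\mathfrak F\{\bs\Delta_N(\cdot,\widetilde\tau_k)\}\,\bs s_k^{(m)},
\end{equation}
where $\bs s_k^{(m)}\in\mathbb C^N$ is the spreading sequence. This is the block
bi-diagonal matrix of \cite{partII}, described column by column. The correlation
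matrices are
\[
\cR=\cH^H\cH,\qquad \cT=\cH\cH^H=\sum_i\bs h_i\bs h_i^H .
\]
Both are banded, so every element of their powers is a polynomial in finitely
many spreading chips. In particular,
$(\cR^\ell)_{ii}=\bs h_i^H\cT^{\ell-1}\bs h_i$ for $\ell\ge1$.

\section{Universal Weight Design}\label{sec:weights}

For white noise of variance $\sigma^2$, the multistage Wiener filter of rank $L$
for symbol $i$ has the weight vector $\bs\Xi^{-1}\bs\xi$, where
$\xi_u=(\cR^u)_{ii}$ and
$\Xi_{uv}=(\cR^{u+v})_{ii}+\sigma^2(\cR^{u+v-1})_{ii}$ for $u,v=1,\ldots,L$
\cite{partII}. Universal weights are obtained by substituting the limits given
by the following theorem.

\begin{theorem}[{\cite[Theorem 1]{partII}}]\label{thm:main}
Consider the model of Section \ref{sec:model} with fixed $r$, $T_c$, and $\Phi$,
and let $N\to\infty$ with $K/N\to\beta\in(0,\infty)$. Assume that the elements
of all spreading sequences are independent, zero-mean, circularly symmetric
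Gaussian variables of variance $1/N$, independent of the amplitudes and delays.
Assume also that $|a_k|\le a_{\mathrm{MAX}}$ for all $k$ and $K$, and that,
almost surely, the empirical distribution of $x_1,\ldots,x_K$ converges weakly
to a non-random distribution $F$.

Then, for every $\ell\ge0$ and $m\in\mathbb Z$,
\begin{equation}\label{eq:claim}
\max_{1\le k\le K}\left|(\cR^\ell)_{(k,m),(k,m)}
-R_\ell(|a_k|^2,\widetilde\tau_k)\right|\longrightarrow0
\quad\text{almost surely},
\end{equation}
where $R_0(\lambda,\tau)=1$, $\bs T_0(\Omega)=\bs I_r$, and
\begin{align}
R_\ell(\lambda,\tau)&=\sum_{s=0}^{\ell-1}
g(\bs T_{\ell-s-1},\lambda,\tau)R_s(\lambda,\tau),\label{eq:recR}\\
\bs T_\ell(\Omega)&=\sum_{s=0}^{\ell-1}
\mathbf f(R_{\ell-s-1},\Omega)\bs T_s(\Omega),\label{eq:recT}
\end{align}
with
\begin{align*}
\mathbf f(R_s,\Omega)&=\beta\int\lambda\,\bs\Delta(\Omega,\tau)
\bs\Delta^H(\Omega,\tau)R_s(\lambda,\tau)\dd F(\lambda,\tau),\\
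g(\bs T_s,\lambda,\tau)&=\frac{\lambda}{2\pi}\int_{-\pi}^{\pi}
\bs\Delta^H(\Omega,\tau)\bs T_s(\Omega)\bs\Delta(\Omega,\tau)\dd\Omega .
\end{align*}
\end{theorem}

The proof is given in Appendix \ref{app:proof}.

The original statement concerns one user with given power and delay. It follows
from (\ref{eq:claim}), which holds for all users simultaneously. Nothing is
assumed about the integer delays $\overline\tau_k$. The whiteness of the sampled
noise, assumed in \cite{partII}, matters for the formula of the weights but not
for the theorem.

The proof is guided by a rewriting of the recursion. For $x=(\lambda,\tau)$ let
\begin{equation}\label{eq:M}
\bs Q(\Omega,x)=\lambda\,\bs\Delta(\Omega,\tau)\bs\Delta^H(\Omega,\tau),\qquad
\bs M_\ell(\Omega,x)=\sum_{s=0}^{\ell}R_s(x)\,\bs Q(\Omega,x)\,
\bs T_{\ell-s}(\Omega).
\end{equation}
Then (\ref{eq:recR}) and (\ref{eq:recT}) are two averages of the same matrix,
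one over the frequencies and one over the users:
\begin{equation}\label{eq:averages}
R_{\ell+1}(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\tr\,\bs M_\ell(\Omega,x)\dd\Omega,
\qquad
\bs T_{\ell+1}(\Omega)=\beta\int\bs M_\ell(\Omega,x)\dd F(x).
\end{equation}
In the same way, $(\cR^{\ell+1})_{ii}$ is the trace of
$\bs h_i\bs h_i^H\cT^\ell$, and $\cT^{\ell+1}$ is the sum of these matrices over
$i$. It is therefore enough to show that, on the window $W_i$, the matrix
$N\E\{\bs h_i\bs h_i^H\cT^\ell\}$ acts on plane waves approximately as a filter
with frequency response $\bs M_\ell(\cdot,x_k)$.

\section{Conclusions}\label{sec:conclusions}

We proved the convergence theorem of \cite{partII} directly for the infinite
channel matrix, using an exact identity, one concentration bound, and one
property of circulant matrices. The proof also explains why delays by whole
chips have no effect on the universal weights. Such a delay changes the phase of
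a plane wave on each window, and the windows of a user still partition the time
axis.

\appendices
\section{Proof of Theorem \ref{thm:main}}\label{app:proof}

We condition on amplitudes and delays for which the empirical distributions
converge to $F$. All expectations are then over the spreading sequences. The
index $i$ always stands for $(k,m)$, and constants in $O(\cdot)$ depend neither
on $N$ nor on $i$. We use the following notation.
\begin{itemize}
\item The variable $x$ ranges over the compact set
$[0,a_{\mathrm{MAX}}^2]\times[0,T_c]$, and $\bs Q_N$ is $\bs Q$ computed from
$\bs\Delta_N$. For $|\Omega|\le2\pi$ the sum (\ref{eq:phi}) has a bounded number
of nonzero terms. Hence $\|\bs Q\|_F$ and $\|\bs Q_N\|_F$ are bounded by a
constant $c>0$, and $\bs Q$ is continuous in $x$. By induction and dominated
convergence, $R_\ell$, $\bs T_\ell$, and $\bs M_\ell$ are bounded, and $R_\ell$
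and $\bs M_\ell$ are continuous in $x$.
\item $\cP_W$ is the projection onto the rows of a window $W$, and
$\cP_i=\cP_{W_i}$.
\item $\cC_i=N\E\{\bs h_i\bs h_i^H\}$. By (\ref{eq:column}),
$\cC_i=\cP_i\cC_i\cP_i$, and on $W_i$ this matrix equals
\begin{equation}\label{eq:C}
\sum_{n=0}^{N-1}\bs e_n\bs e_n^H\otimes\bs Q_N(\Omega_n,x_k).
\end{equation}
In particular $\|\cC_i\|\le c$.
\item $\cV=\cV(\Omega)$ is the plane wave, i.e., the matrix with $r$ columns whose
block at chip $t$ is $\mathrm{e}^{-j\Omega t}\bs I_r$. It satisfies
$\cV^H\cP_i\cV=N\bs I_r$. If $\cA$ does not depend on $\Omega$ and has finitely
many nonzero elements, then
\begin{equation}\label{eq:parseval}
\frac1{2\pi}\int_{-\pi}^{\pi}\tr(\cV^H\cA\cV)\dd\Omega=\tr\,\cA,\qquad
\frac1{2\pi}\int_{-\pi}^{\pi}\|\cA\cV\|_F^2\dd\Omega=\|\cA\|_F^2 .
\end{equation}
\item For a function $\cX(\Omega)$ with values of the same shape as $\cV$, let
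\[
\|\cX\|_*^2=\sup_W\frac1{2\pi N}\int_{-\pi}^{\pi}
\|\cP_W\cX(\Omega)\|_F^2\dd\Omega,
\]
where $W$ runs over all windows. We write $\cX\simeq\cY$ if
$\|\cX-\cY\|_*\to0$, uniformly in $i$ when $\cX$ and $\cY$ depend on $i$. This
relation is preserved by left multiplication with $\cC_i$ and by right
multiplication with a bounded $r\times r$ function of $\Omega$.
\end{itemize}

Three lemmas precede the induction.

\begin{lemma}\label{lem:identity}
For every $N$, $i$, and $\ell\ge0$,
\[
N\E\{\bs h_i\bs h_i^H\cT^\ell\}
=\sum_{s=0}^{\ell}\cC_i\,\E\{(\cR^s)_{ii}\,\cT^{\ell-s}\}.
\]
\end{lemma}

\begin{IEEEproof}
Write $\bs h=\bs h_i$, with components $h_a$. For a polynomial $\Gamma$ in the
elements of $\cH$ and their conjugates, Gaussian integration by parts reads
$N\E\{h_a\Gamma\}=\sum_b(\cC_i)_{ab}\,\E\{\partial\Gamma/\partial h_b^*\}$.
We apply it to the elements of the row vector $\bs h^H\cT^\ell$. Let
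$\bs\delta_b$ be the $b$-th coordinate vector. Since
$\partial\cT/\partial h_b^*=\bs h\bs\delta_b^T$, the product rule gives
\[
\frac{\partial(\bs h^H\cT^\ell)}{\partial h_b^*}
=\bs\delta_b^T\cT^\ell
+\sum_{s=1}^{\ell}(\bs h^H\cT^{s-1}\bs h)\,\bs\delta_b^T\cT^{\ell-s}
=\bs\delta_b^T\sum_{s=0}^{\ell}(\cR^s)_{ii}\,\cT^{\ell-s}.
\]
Multiplying by $(\cC_i)_{ab}$, summing over $b$, and taking expectations yields
row $a$ of the claim.
\end{IEEEproof}

\begin{lemma}\label{lem:bounds}
For every fixed $\ell\ge0$,
\[
\E\|\cP_i\cT^\ell\|_F^2=O(N),\qquad
\E\left|(\cR^\ell)_{ii}-\E(\cR^\ell)_{ii}\right|^6=O(N^{-3}).
\]
\end{lemma}

\begin{IEEEproof}
The case $\ell=0$ is trivial. The windows $W_{(k,m)}$ and $W_{(k',m')}$ are
disjoint if $|m-m'|\ge2$. Hence $\cP_i\cT^\ell$ and $(\cR^\ell)_{ii}$ involve
only the columns with $|m'-m|\le\ell$. Restricted to the union of their windows,
these columns form a matrix $\bs H$ with $O(N)$ rows and columns. They are
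independent and their covariances have norm at most $c/N$. So, for fixed vectors
$\bs u$ and $\bs v$,
\begin{equation}\label{eq:variance}
\bs u^H\bs H\bs v\ \text{ is circularly symmetric Gaussian with variance at most }
\ \frac cN\|\bs u\|^2\|\bs v\|^2 .
\end{equation}

By comparison of volumes, the unit sphere of $\mathbb C^d$ has a
$\frac14$-net of at most $9^{2d}$ points. Moving unit vectors $\bs u,\bs v$ to
the nearest net points changes $\bs u^H\bs H\bs v$ by at most $\|\bs H\|/2$.
Thus (\ref{eq:variance}) and the union bound give
$\Pr\{\|\bs H\|>2y\}\le\mathrm{e}^{N(c'-y^2/c)}$ for all $y>0$, with a constant
$c'$. Every moment of $\|\bs H\|$ is therefore $O(1)$. The first claim follows
because $\|\cP_i\cT^\ell\|_F^2\le rN\|\bs H\|^{4\ell}$.

For the second claim, write
$\rho(\bs H)=((\bs H^H\bs H)^\ell)_{ii}=(\cR^\ell)_{ii}$. Let $\bs H'$ be an
independent copy of $\bs H$, and let
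$\bs H_\theta=\bs H\cos\theta+\bs H'\sin\theta$. For each $\theta$, the matrix
$\bs H_\theta$ and its derivative $\dot{\bs H}_\theta$ are again independent
copies of $\bs H$. By the product rule,
\[
\frac{\mathrm d}{\mathrm d\theta}\rho(\bs H_\theta)
=2\,\mathrm{Re}\sum_{s=0}^{\ell-1}\bs u_s^H\dot{\bs H}_\theta\bs v_s,
\]
where $\bs u_s$ and $\bs v_s$ are the $i$-th columns of
$\bs H_\theta(\bs H_\theta^H\bs H_\theta)^s$ and
$(\bs H_\theta^H\bs H_\theta)^{\ell-1-s}$. We have
$\|\bs u_s\|\|\bs v_s\|\le\|\bs H_\theta\|^{2\ell-1}$. Conditioning on
$\bs H_\theta$ and applying (\ref{eq:variance}) to $\dot{\bs H}_\theta$, we find
that the derivative has sixth moment
$O(N^{-3})\,\E\|\bs H\|^{12\ell-6}=O(N^{-3})$, uniformly in $\theta$.
Integration over $[0,\pi/2]$ gives
$\E|\rho(\bs H')-\rho(\bs H)|^6=O(N^{-3})$. Jensen's inequality for the average
over $\bs H'$ completes the proof.
\end{IEEEproof}

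\begin{lemma}\label{lem:wave}
$\cC_i\cV\simeq\cP_i\cV\bs Q(\cdot,x_k)$.
\end{lemma}

\begin{IEEEproof}
On any window, $\cV$ equals $\sqrt N\,\bs e(\Omega)\otimes\bs I_r$ up to a scalar
phase factor. Expanding $\bs e(\Omega)$ in the basis $\bs e_n$ and using
(\ref{eq:C}), we get
\begin{equation}\label{eq:fejer}
\frac1N\|\cC_i\cV-\cP_i\cV\bs Q(\Omega,x_k)\|_F^2
=\sum_{n=0}^{N-1}p_n\,\|\bs Q_N(\Omega_n,x_k)-\bs Q(\Omega,x_k)\|_F^2,
\end{equation}
where the weights $p_n=|\bs e_n^H\bs e(\Omega)|^2$ sum to one. Let $2\pi d_n/N$
be the distance between $\Omega$ and $\Omega_n$ modulo $2\pi$. Summing the
geometric series gives $p_n\le(N\sin(\pi d_n/N))^{-2}\le(2d_n)^{-2}$. For
$D\ge1$, the indices with $d_n>D$ thus have total weight at most
$\frac12\sum_{\nu\ge0}(D+\nu)^{-2}\le1/D$. Hence (\ref{eq:fejer}) is at most
\[
\frac{4c^2}{D}+\sup_{x}\ \sup_{|\Omega'-\Omega|\le2\pi D/N}
\|\bs Q_N(\Omega',x)-\bs Q(\Omega,x)\|_F^2 .
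\]
For almost every $\Omega$, all the frequencies $(\Omega+2\pi\nu)/T_c$ are
continuity points of $\Phi$ under (S1), and Lebesgue points of $\Phi$ under (S2).
For such an $\Omega$ and fixed $D$, the supremum tends to zero as $N\to\infty$,
because the sum (\ref{eq:phi}) is finite and its exponentials are continuous in
$\Omega$ uniformly for $|\tau|\le T_c$. Since $D$ is arbitrary, the maximum of
(\ref{eq:fejer}) over $k$ tends to zero almost everywhere. It is bounded by
$4c^2$, so its integral over $\Omega$ tends to zero as well.
\end{IEEEproof}

We now prove by strong induction on $\ell$ that
\begin{equation}\label{eq:induction}
\sup_i\left|\E(\cR^\ell)_{ii}-R_\ell(x_k)\right|\to0
\qquad\text{and}\qquad
\E\{\cT^\ell\}\cV\simeq\cV\bs T_\ell .
\end{equation}

\emph{First step:} For $\ell=0$ both relations hold with equality.

\emph{Step $\ell+1$:} Assume (\ref{eq:induction}) for the exponents
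$0,\ldots,\ell$, and let $\cZ_i=N\E\{\bs h_i\bs h_i^H\cT^\ell\}\cV$. Then
\begin{align}
\cZ_i&=\sum_{s=0}^{\ell}\cC_i\,\E\{(\cR^s)_{ii}\,\cT^{\ell-s}\}\cV
\ \overset{(a)}{\simeq}\ \sum_{s=0}^{\ell}R_s(x_k)\,\cC_i\,\E\{\cT^{\ell-s}\}\cV
\nonumber\\
&\overset{(b)}{\simeq}\sum_{s=0}^{\ell}R_s(x_k)\,\cC_i\cV\,\bs T_{\ell-s}
\ \overset{(c)}{\simeq}\ \cP_i\cV\bs M_\ell(\cdot,x_k).\label{eq:key}
\end{align}
The equality is Lemma \ref{lem:identity}, (b) is the induction assumption, and
(c) is Lemma \ref{lem:wave} together with (\ref{eq:M}). To justify (a), let
$\zeta=(\cR^s)_{ii}-R_s(x_k)$. By the induction assumption and Lemma
\ref{lem:bounds}, $\E\{\zeta^2\}\to0$ uniformly in $i$. Now (\ref{eq:parseval}),
the Cauchy--Schwarz inequality, and Lemma \ref{lem:bounds} give
\[
\|\cC_i\,\E\{\zeta\cT^{\ell-s}\}\cV\|_*^2
\le\frac{c^2}{N}\|\E\{\zeta\,\cP_i\cT^{\ell-s}\}\|_F^2
\le\frac{c^2}{N}\,\E\{\zeta^2\}\,\E\|\cP_i\cT^{\ell-s}\|_F^2\to0 .
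\]

We first take the trace in (\ref{eq:key}). The linear functional
\[
\cX\mapsto\frac1{2\pi N}\int_{-\pi}^{\pi}\tr(\cV^H\cP_i\cX)\dd\Omega
\]
is bounded in absolute value by $\sqrt r\,\|\cX\|_*$, by the Cauchy--Schwarz
inequality. By (\ref{eq:parseval}) it maps $\cZ_i=\cP_i\cZ_i$ to
$\E\,\tr(\bs h_i\bs h_i^H\cT^\ell)=\E(\cR^{\ell+1})_{ii}$. By
(\ref{eq:averages}) it maps $\cP_i\cV\bs M_\ell(\cdot,x_k)$ to
$R_{\ell+1}(x_k)$. This proves the first relation in (\ref{eq:induction}) for
$\ell+1$.

Next we sum (\ref{eq:key}) over $i$ and divide by $N$. The windows of one user
partition $\mathbb Z$, so $\sum_m\cP_{(k,m)}$ is the identity, and any window
meets at most $2K$ of the $W_i$. Both sides of (\ref{eq:key}) vanish outside
$W_i$. The resulting error in $\|\cdot\|_*$ is therefore at most $2K/N$ times
the supremum of the errors in (\ref{eq:key}), and
\[
\E\{\cT^{\ell+1}\}\cV=\frac1N\sum_i\cZ_i
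\simeq\cV\,\frac1N\sum_{k=1}^{K}\bs M_\ell(\cdot,x_k)
\simeq\cV\bs T_{\ell+1}.
\]
For the last relation, recall that $\bs M_\ell$ is bounded and continuous in
$x$. By weak convergence and (\ref{eq:averages}),
$\frac1N\sum_k\bs M_\ell(\Omega,x_k)$ tends to $\bs T_{\ell+1}(\Omega)$ for every
$\Omega$. It does so boundedly, and hence in mean square over $\Omega$. The
induction is complete.

Finally, fix $m$ and $\varepsilon>0$. Lemma \ref{lem:bounds}, Markov's
inequality, and the union bound over the users give
\[
\Pr\left\{\max_{1\le k\le K}
\left|(\cR^\ell)_{ii}-\E(\cR^\ell)_{ii}\right|>\varepsilon\right\}
\le K\varepsilon^{-6}\,O(N^{-3})=O(N^{-2}).
\]
These probabilities are summable in $N$. The Borel--Cantelli lemma and the first
relation in (\ref{eq:induction}) yield (\ref{eq:claim}) for almost every
realization of the amplitudes and delays, which proves Theorem \ref{thm:main}.
\hfill$\blacksquare$

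\end{document}
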